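\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[top=1.3in,bottom=1.1in,left=1.3in,right=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scU}{\mathscr{U}}
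\newcommand{\scV}{\mathscr{V}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\ve}[1]{\mathbf{#1}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Involutive knot Floer homology of dual knots and satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the involutive knot Floer complex of the dual knot of any rational surgery on a knot $K\subset S^3$, extending the integer surgery formula of Hendricks, Hom, Stoffregen and Zemke. If the slope has odd denominator, and in particular if it is an integer, the answer does not depend on the involution of $K$. We also prove that the involutive complex of a knot in an L-space determines that of every knot obtained by gluing a pattern to its exterior, and that the L-space hypothesis cannot be removed.
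\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heegaard Floer theory of Ozsv\'ath and Szab\'o \cite{OSDisks} assigns a chain complex $\CF^-(Y)$ over $\bF[U]$ to a closed oriented 3-manifold $Y$. Its refinement for a knot $K\subset Y$, due to Ozsv\'ath--Szab\'o \cite{OSKnots} and Rasmussen \cite{Ras}, is a complex $\cCFK(Y,K)$ over $\bF[\scU,\scV]$. For $K\subset S^3$, the mapping cone formulas of \cite{OSInteger,OSRational} compute $\CF^-(S^3_r(K))$ from $\cCFK(S^3,K)$. The core of the surgery solid torus is the \emph{dual knot} $\mu\subset S^3_r(K)$. Hedden and Levine \cite{HL}, following Eftekhary, refined the mapping cone to compute the complex of the dual knot of an integer surgery. A general formula of this kind was proved by Zemke \cite{ZemGeneral}.

Hendricks and Manolescu \cite{HM} equipped $\CF^-(Y)$ and $\cCFK(Y,K)$ with conjugation maps $\iota$ and $\iota_K$. The resulting pairs are called \emph{$\iota$-complexes} and \emph{$\iota_K$-complexes}. Hendricks, Hom, Stoffregen and Zemke computed $\iota$ for surgeries on knots in $S^3$ \cite{HHSZExact}. They then proved that for a nonzero integer $n$, the $\iota_K$-complex of $\mu\subset S^3_n(K)$ can be computed from that of $K$ \cite[Theorem~1.1]{HHSZDual}. Niemi-Colvin \cite{NC} gave a counterpart in knot lattice homotopy. An involutive form of the general link surgery formula is listed as a further direction in \cite{HMSZ}.

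Our first result extends \cite[Theorem~1.1]{HHSZDual} to all slopes, and shows that in the integer case the map $\iota_K$ is not needed as an input. Write $A_s(K)$ for the part of $\cCFK(S^3,K)$ in Alexander grading $s$.

\begin{thm}\label{thm:main}
Let $K\subset S^3$ be a knot and let $r=p/q$ be any rational number, in lowest terms with $q>0$. If $r=0$, use coefficients in $\bF[[\scU,\scV]]$. The $\iota_K$-complex $(\cCFK(S^3_r(K),\mu),\iota_\mu)$ is given by a closed formula in terms of $(\cCFK(S^3,K),\iota_K)$ and $r$. Furthermore:
\begin{enumerate}
\item If $q$ is odd, it is determined by $r$ and the chain complex $\cCFK(S^3,K)$ alone.
\item If $q$ is even and $r>0$, it is the direct sum of $(A_0(K),\iota_K)\otimes_{\bF[U]}\bF[\scU,\scV]$, shifted in grading, and a summand determined by $r$ and $\cCFK(S^3,K)$ alone.
\item In all cases, $\iota_\mu^2\simeq\id$.
\end{enumerate}
\end{thm}

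The formula is stated in Theorem~\ref{thm:formula}. Apart from at most one summand, it is a sum of pairs of complexes exchanged by $\iota_\mu$.

As in \cite{HHSZDual}, we obtain the dual knot by surgery on the connected sum of $K$ with a Hopf link, which for us lies in a lens space. From there the arguments differ. We do not use the involutive hypercubes of \cite{HHSZExact}. We use only that the projection from the mapping cone to its domain is a link cobordism map, and hence commutes with conjugation. An algebraic rigidity argument shows that this fact and the relation $\iota_\mu^2\simeq\id$ determine the $\iota_K$-complex.

\subsection{Other gluings and other 3-manifolds}

A \emph{pattern} is an oriented knot $P$ in a compact, connected, oriented 3-manifold $M$ with parametrized torus boundary. Given a Morse framed knot $K\subset Y$, write $P(K)$ for the knot $P$ in the union of $M$ and the exterior of $K$. Dual knots and satellite knots are both of this form.

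\begin{thm}\label{thm:patterns}
Let $K_1$ and $K_2$ be homologous knots in an L-space $Y$, with Morse framings of the same self-linking number, and let $P$ be any pattern. Suppose that the $\iota_K$-complexes of $K_1$ and $K_2$ are homotopy equivalent, by a map preserving $\Spin^c$ structures. Then the $\iota_K$-complexes of $P(K_1)$ and $P(K_2)$ are homotopy equivalent over $\bF[\scU,\scV]$. Similarly, a local map from $K_1$ to $K_2$ preserving $\Spin^c$ structures induces a local map from $P(K_1)$ to $P(K_2)$.
\end{thm}

For Seifert framed knots in $S^3$, the homological and $\Spin^c$ conditions hold automatically. Without the involution, such statements follow from Zemke's gluing theorem \cite{ZemGeneral}. With the involution, the closest results are those of Kang \cite{Kang} and Guth--Kang \cite{GKSplitting}, which concern knots in $S^3$ and the quotient by $\scU\scV$ or further truncations. We take from Guth and Kang the strategy of viewing a map of knot complexes as a Floer class of the union of the two exteriors, with composition given by a pair-of-pants cobordism; see also \cite{Cohen,GKTelescopes}. We carry it out in the link Floer TQFT rather than in bordered Floer homology, which lets us keep the full coefficient ring. For a general pattern we do not obtain a formula.

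The authors of \cite{HHSZDual} expected that for knots outside L-spaces the $\iota_K$-complex would not be enough to compute the dual knot. We confirm this.

\begin{thm}\label{thm:example}
There are two knots in integer homology spheres whose $\iota_K$-complexes are homotopy equivalent, but for which the dual knots of $-1$ surgery are not even locally equivalent.
\end{thm}

\subsection{Local equivalence classes}

For applications to concordance one usually needs only the local equivalence class. Let $\ell$ be the rank of a model of $\cCFK(S^3,K)$. A representative of rank $3\ell$ for the dual knot of $+1$ surgery is given in \cite[Theorem~1.2]{HHSZDual}. Our results imply the following.

\begin{cor}\label{cor:local}
For knots in $S^3$:
\begin{enumerate}
\item The local class of the dual knot of $\pm1/q$ surgery has a representative of rank $\ell$ if $q$ is even, and of rank $2\ell+1$ if $q$ is odd.
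\item The local class of any satellite $P(K)$ depends only on $P$ and the local class of $K$.
\item The $\iota$-complex of the splice of two knots is determined by their $\iota_K$-complexes, and its local class is determined by their local classes.
\end{enumerate}
\end{cor}

See \cite{HSZ} for earlier results on the local classes of splices.

\subsection{Organization}
Section~\ref{sec:background} states the results we quote. In Section~\ref{sec:expanded} we write the dual knot complex as a mapping cone, and in Section~\ref{sec:small} we reduce and split this cone. In Section~\ref{sec:involution} we identify the involution and prove Theorem~\ref{thm:main}. Section~\ref{sec:patterns}, which relies only on Section~\ref{sec:background}, proves Theorem~\ref{thm:patterns}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, and Corollary~\ref{cor:local} in Section~\ref{sec:local}.

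\section{Background}\label{sec:background}

\subsection{$\iota_K$-complexes}

Let $\bF=\Z/2$ and $R=\bF[\scU,\scV]$, with $U=\scU\scV$. We write $f\mapsto\bar f$ for the automorphism of $R$ exchanging $\scU$ and $\scV$. The complex $\cCFK(Y,K)$ is a direct sum over $\Spin^c(Y)$. If $Y$ is a rational homology sphere, it has a bigrading $(\gr_w,\gr_z)$ in which $\scU$, $\scV$ and $\d$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The Alexander grading is $A=\frac12(\gr_w-\gr_z)$.

The map $\iota_K$ is the tautological conjugation map composed with a half twist along $K$. It is a homotopy equivalence which is \emph{skew}: it exchanges the two variables and the two gradings. It sends $\frs$ to $\bar\frs+\PD[K]$. A \emph{local map} is an $R$-linear, bigrading-preserving chain map which commutes with $\iota_K$ up to skew-linear homotopy and becomes a homotopy equivalence after inverting $\scU\scV$. If it is itself a homotopy equivalence, it is a \emph{homotopy equivalence of $\iota_K$-complexes}. Two $\iota_K$-complexes are \emph{locally equivalent} if there are local maps in both directions. When $b_1(Y)>0$ we omit the gradings from these definitions.

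For a free complex over $R$, possibly of infinite rank, let $\Phi$ and $\Psi$ be the derivatives of the matrix of $\d$ with respect to $\scU$ and $\scV$. They commute up to homotopy with every $R$-linear chain map, and
\begin{equation}\label{eq:Phi}
\Phi=[\d,\tfrac{d}{d\scU}],\qquad \Psi=[\d,\tfrac{d}{d\scV}];
\end{equation}
see \cite[Section~2.2]{ZemSums}. In particular they vanish on homology.

A link $L$ has a complex $\cCFL(L)$ with a pair of variables, and maps $\Phi_i,\Psi_i$, for each component. It has a conjugation map $\iota_L$ exchanging the variables in each pair. The square of $\iota_L$ is induced by a full twist on every component, so by \cite{Sarkar,ZemQuasi},
\begin{equation}\label{eq:square}
\iota_L^2\simeq\prod_i(\id+\Phi_i\Psi_i).
\end{equation}

\subsection{Link cobordisms}

A \emph{decorated link cobordism} is a 4-dimensional cobordism $\cW$ containing an oriented surface $S$, which is divided by arcs into $w$ and $z$ regions. Zemke \cite{ZemTQFT} associates to it chain maps $F_{\cW,S,\frs}$ for $\frs\in\Spin^c(\cW)$. Up to homotopy these are diffeomorphism invariant, take products to identity maps and disjoint unions to tensor products, and satisfy the usual $\Spin^c$ composition law. Their degrees are computed in \cite{ZemGradings} and \cite[Proposition~3.1]{HHSZDual}.

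The \emph{connected sum cobordism} from $(Y_1,K_1)\sqcup(Y_2,K_2)$ to $(Y_1\#Y_2,K_1\#K_2)$ is a 1-handle containing a band. Its surface is a pair of pants. Call a decoration of it \emph{hexagonal} if it has three dividing arcs, one joining each pair of boundary circles.

\begin{thm}[{\cite[Theorems~1.1 and~1.3, Sections~5 and~6]{ZemSums}}]\label{thm:tqft}
\leavevmode
\begin{enumerate}
\item Exchanging the $w$ and $z$ regions and replacing $\frs$ by $\bar\frs+\PD[S]$ conjugates $F_{\cW,S,\frs}$ by the tautological conjugation maps. Consequently, if each component of $S$ is a disk with one dividing arc or an annulus with two dividing arcs running from the incoming to the outgoing end, then
\[
\iota\circ F_{\cW,S,\frs}\simeq F_{\cW,S,\bar\frs+\PD[S]}\circ\iota .
\]
\item For some hexagonal decoration, the connected sum cobordism induces a grading-preserving homotopy equivalence $E$ with
\[
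\iota\circ E\simeq E\circ(\id+\Phi\otimes\Psi)\circ(\iota\otimes\iota).
\]
\end{enumerate}
\end{thm}

Part (2) is stated in \cite{ZemSums} for null-homologous knots. Its proof applies part (1) and the bypass relation to the pair of pants, and both of these hold for arbitrary links. The proofs are also unchanged if a further component carries its own pair of variables. The theorem is used in this way in \cite[Section~5.2]{HHSZDual}.

\begin{lem}\label{lem:hexagonal}
Let $E'$ be the map of the connected sum cobordism with any hexagonal decoration. Then $E'$ is a homotopy equivalence. For each cycle $a$, the maps $x\mapsto\iota E'(x\otimes a)$ and $x\mapsto E'(\iota x\otimes\iota a)$ are homotopic.
\end{lem}

\begin{proof}
For $E'=E$, the difference of the two maps is homotopic to $x\mapsto E(\Phi\iota x\otimes\Psi\iota a)$. This is null-homotopic because $\Psi\iota a$ is a boundary. Up to isotopy and boundary Dehn twists, a pair of pants has two hexagonal decorations, which differ by exchanging the $w$ and $z$ regions. A boundary twist induces $\iota^{\pm2}$. By Theorem~\ref{thm:tqft}(1), it follows that $E'\simeq\iota^iE(\iota^j\otimes\iota^k)$ for some $i\equiv j\equiv k\pmod2$. Both claims pass from $E$ to such a map.
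\end{proof}

\subsection{The surgery formula}\label{sec:surgery}

Let $J$ be a knot in a rational homology sphere $Y$, with a Morse framing $\lambda$ of self-linking number $r\in\Q$. Let $P$ be either empty or a knot disjoint from $J$. We use variables $W,Z$ for $J$ and $\scU,\scV$ for $P$. Let $\bA_t$, $\bB_t$ and $\widetilde\bB_t$ be the parts of
\[
\cCFL(J\cup P),\qquad Z^{-1}\cCFL(J\cup P),\qquad W^{-1}\cCFL(J\cup P)
\]
in which the Alexander grading of $J$ equals $t$. Let $v\colon\bA_t\to\bB_t$ be the inclusion. Let $h\colon\bA_t\to\bB_{t+r}$ be the inclusion into $\widetilde\bB_t$ followed by the \emph{flip map}. The flip map is a homogeneous homotopy equivalence which translates $\Spin^c(Y)$ by $\pm\PD[J]$. When $P$ is empty, it takes $\gr_z$ to $\gr_w$.

The trace of the surgery, turned around, is a 2-handle cobordism from $Y_\lambda(J)$ to $Y$. A meridian $\bU$ of its attaching circle is an unknot in $Y_\lambda(J)$ which becomes $J$ in $Y$. This gives a link cobordism from $\bU\cup P$ to $J\cup P$, with the product decoration. Sum its maps over $\Spin^c$ structures. If $P$ is a knot, precompose with the map for the birth of $\bU$. If $P$ is empty, restrict to $\CF^-(Y_\lambda(J))$, viewed as the subcomplex where $W$ and $Z$ have equal exponents. Call the result $\Gamma$.

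\begin{thm}[\cite{ZemGeneral}; cf.\ \cite{OSInteger,OSRational,MO}]\label{thm:surgery}
After completing the coefficients, there is an $R$-linear homotopy equivalence
\[
\cCFK(Y_\lambda(J),P)\longrightarrow\Cone\Big(v+h\colon\prod_t\bA_t\to\prod_t\bB_t\Big)
\]
whose component in $\prod\bA_t$ is $\Gamma$. It respects the decomposition over $\Spin^c(Y_\lambda(J))$, and for $r\ne0$ it preserves relative bigradings. If $P$ is empty, the same holds over $\bF[U]$ with $\CF^-(Y_\lambda(J))$ on the left. If $P$ is empty and $r=0$, the torsion $\Spin^c$ structures correspond to $t=0$, and relative gradings are preserved there.
\end{thm}

We explain how the description of the first component is read from \cite{ZemGeneral}. There the formula is deduced from an equivalence $\beta_\lambda\simeq\Cone(\beta_0^{E_0}\to\beta_1^{E_1})$ in the Fukaya category of the torus, where $\beta_0$ is the meridian and $E_0=\bF[[W,Z]]$. The component $\beta_\lambda\to\beta_0^{E_0}$ is the unique intersection point, weighted by some $e\in E_0$. It therefore induces $e$ times the triangle count defining the 2-handle map. For $0$-surgery on the unknot, exactness gives $e\,\bF[[WZ]]=\ker(v+h)=\bF[[WZ]]$, so we may take $e=1$. When $P$ is a knot, its complex appears with a free basepoint, as the cone of $WZ+\scU\scV$ on $\cCFK(Y_\lambda(J),P)[WZ]$. The birth map includes $\cCFK(Y_\lambda(J),P)$ into the codomain of this cone, and is a homotopy equivalence over $R$.

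\section{An expanded model for the dual knot complex}\label{sec:expanded}

In this section we apply Theorem~\ref{thm:surgery} to a rational surgery. Fix $K\subset S^3$ and $r=p/q$, and set
\[
\bH=\tfrac12+\tfrac1q\Z .
\]
Until the end of Section~\ref{sec:involution}, $C$ denotes a reduced model of $\cCFK(S^3,K)$ over $\bF[W,Z]$.

\subsection{The Hopf link in a lens space}

Fill the surgery solid torus of $S^3_r(K)$ along the meridian $m$ of $K$. The result is a lens space whose first homology has order $q$. It contains the link $H=O\cup\mu$, where $O$ is the core of the new solid torus. We use $W,Z$ for $O$ and $\scU,\scV$ for $\mu$, and write $A_O$ for the Alexander grading of $O$.

\begin{prop}\label{prop:hopf}
For a suitable orientation of $\mu$, the complex $\cCFL(H)$ is homotopy equivalent to the direct sum of the following:
\begin{enumerate}
\item the complex $\d\ve a=\scU\ve b+Z\ve c$, $\d\ve d=W\ve b+\scV\ve c$, with $A_O(\ve b)=\frac12$ and $A_O(\ve c)=-\frac12$;
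\item for each $t\in\bH$ with $|t|<\frac12$, the complex $\d\ve x=(WZ+\scU\scV)\ve y$, with $A_O(\ve x)=A_O(\ve y)=t$.
\end{enumerate}
\end{prop}

\begin{proof}
On the Heegaard torus $\Sigma$, let $\alpha_1$ and $\beta_1$ be meridians of $\mu$ and $O$ meeting in $q$ points. Near one such point $x_q$, choose a small disk $D_\alpha$ which is bisected by $\beta_1$ and misses $\alpha_1$, and a small disk $D_\beta$ which is bisected by $\alpha_1$ and misses $\beta_1$. Arrange that they overlap in a bigon lying in one quadrant at $x_q$. Put $\alpha_2=\d D_\alpha$ and $\beta_2=\d D_\beta$. Place the basepoints of $O$ in the two halves of $D_\alpha$ and those of $\mu$ in the two halves of $D_\beta$, all outside the bigon. This is a diagram for $H$. It is admissible, since the periodic domains missing the basepoints are the multiples of $\Sigma-D_\alpha-D_\beta$.

Write $\alpha_2\cap\beta_1=\{y_\pm\}$, $\alpha_1\cap\beta_2=\{y'_\pm\}$ and $\alpha_2\cap\beta_2=\{\theta_\pm\}$, so that $x_q,y_-,\theta_-,y'_-$ are the corners of an empty rectangle. Label $\alpha_1\cap\beta_1$ so that $\beta_1\setminus D_\alpha$ runs from $y_+$ through $x_1,\dots,x_q$ to $y_-$. The generators are the pairs $(x_k,\theta_\pm)$ and the four pairs $(y_\pm,y'_\pm)$.

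The difference in $A_O$ between two generators is the linking number of a connecting loop with $O$. For a loop avoiding the interiors of the disks, this is $1/q$ times its intersection number with $\alpha_1$, suitably oriented. After symmetrizing we obtain, up to an overall sign,
\[
A_O(y_+,y'_\pm)=-\tfrac12,\qquad A_O(x_k,\theta_\pm)=-\tfrac12+\tfrac kq,\qquad A_O(y_-,y'_\pm)=\tfrac12 .
\]
Each $k<q$ gives a $\Spin^c$ structure with two generators, and the other six generators lie in the remaining one.

Setting one variable to $1$ and the other three to $0$ gives the hat complex of a core knot with a free basepoint. Its homology has rank two in each $\Spin^c$ structure.

For $k<q$, the two generators have the same Alexander gradings and adjacent Maslov gradings. They do not cancel, by the rank count. So the differential is a linear combination of $WZ$ and $\scU\scV$. The actions of these two monomials are homotopic, so it is their sum.

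In the remaining $\Spin^c$ structure, the empty rectangle is the only nonnegative domain of its class which misses the basepoints. We may therefore cancel $(x_q,\theta_-)$ with $(y_-,y'_-)$. The rectangle and the bigon occupy opposite quadrants at $\theta_-$, so $(x_q,\theta_+)$ has the same gradings as $(y_-,y'_-)$. The halves of $D_\alpha$ and $D_\beta$ are bigons containing one basepoint each. They show that the four surviving generators have the same value of $\gr_w+\gr_z$, and that their Alexander bigradings form a unit square. Thus each arrow runs along an edge of the square and is weighted by a single variable.

By the rank count, each variable weights exactly one arrow. Since $\d^2=0$, no two arrows are composable. Hence each edge carries one arrow, and sources and sinks alternate. After exchanging $\scU$ and $\scV$ if necessary, this is the complex in (1).
\end{proof}

We orient $\mu$ as in the proposition. For $t\in\bH$, define
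\[
\zeta(t)=\begin{cases}1&t>-\frac12\\ \scU&t=-\frac12\\ \scU\scV&t<-\frac12,\end{cases}
\qquad\qquad
\omega(t)=\begin{cases}1&t<\frac12\\ \scV&t=\frac12\\ \scU\scV&t>\frac12.\end{cases}
\]
Let $\cM$ be the free $R$-module with basis $\{e_t\}_{t\in\bH}$, on which $W$ and $Z$ act by
\begin{equation}\label{eq:M}
Ze_t=\zeta(t)e_{t+1},\qquad We_t=\omega(t)e_{t-1}.
\end{equation}
The complex of Proposition~\ref{prop:hopf} is a free resolution of $\cM$, with $\ve b\mapsto e_{1/2}$, $\ve c\mapsto e_{-1/2}$ and $\ve y\mapsto e_t$. Indeed, the matrix of each summand has determinant $WZ+\scU\scV\neq0$. The cokernel is spanned over $R$ by the elements $Z^k\ve b$, $W^k\ve c$, $Z^k\ve y$ and $W^k\ve y$, and these map to the basis of $\cM$.

\subsection{The expanded mapping cone}

Morse surgery on $J=K\#O$ glues the exteriors of $K$ and $O$ with their meridians identified. For one framing we recover $(S^3_r(K),\mu)$, as in \cite{OSRational}. The Seifert longitude of $K$ is then glued to $-\lambda_O$, where $\lambda_O$ is the framing of $O$. So $pm-q\lambda_O$ bounds in the exterior of $O$, and the self-linking number is $r$. Let $L=J\cup\mu$, and use the map $E$ of Theorem~\ref{thm:tqft} to identify $\cCFL(L)$ with $C\otimes_{\bF[W,Z]}\cCFL(H)$.

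\begin{prop}\label{prop:expanded}
After completion, there is a homotopy equivalence
\[
\cCFK(S^3_r(K),\mu)\simeq\Cone\Big(v+h\colon\prod_{t\in\bH}\bA_t\to\prod_{t\in\bH}\bB_t\Big)
\]
for which the projection $\pi$ to $\prod\bA_t$ satisfies $\pi\iota_\mu\simeq\iota_L\pi$. The $\Spin^c$ summands correspond to the cosets of $r\Z$ in $\bH$, and $\iota_\mu$ sends the coset of $t$ to that of $-t$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:surgery}. The projection is $\Gamma$, which commutes with conjugation by Theorem~\ref{thm:tqft}(1). The $\Spin^c$ structures $\frs$ on the 2-handle cobordism are indexed by the grading $t\in\bH$ in which their maps land. By \cite[Proposition~3.1]{HHSZDual}, $2t$ is the evaluation of $c_1(\frs)-\PD[S]$ on the capped-off disk bounded by $J$. This changes sign under $\frs\mapsto\bar\frs+\PD[S]$.
\end{proof}

\section{The small model of the mapping cone}\label{sec:small}

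In this section we replace the expanded cone by a finite direct sum of simple pieces, keeping track of the projection $\pi$.

\subsection{The complexes $A^\mu_t$}

Let $A^\mu_t$ be the part of $C\otimes_{\bF[W,Z]}\cM$ in which the Alexander grading of $J$ is $t$. It is free over $R$ on the elements $x\otimes e_{t-A(x)}$, where $x$ runs over a homogeneous basis of $C$. Its differential is read from \eqref{eq:M}. If $|t-s|<\frac12$ for an integer $s$, then
\[
A_t^\mu=A_s(K)\otimes_{\bF[U]}R .
\]
If $t=s+\frac12$, it is the small model $\mathcal{A}^\mu_s(K)$ of \cite[Section~4]{HHSZDual}.

The quotient map $\bA_t\to A^\mu_t$ is a quasi-isomorphism of free $R$-complexes whose gradings are bounded above, so it is a homotopy equivalence. The same holds after inverting $Z$ or $W$. In either case $A^\mu_t$ becomes $\CF^-(S^3)\otimes_{\bF[U]}R\simeq R$. We obtain chain maps
\[
v_t,\,h_t\colon A^\mu_t\to R
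\]
by inverting $Z$ or $W$, respectively, and composing with a homogeneous homotopy equivalence to $R$. They are unique up to homotopy, since the identity is the only homogeneous automorphism of $R$. For the same reason, the flip maps become the identity. Both $v_t$ and $h_t$ are homotopy equivalences after inverting $\scU\scV=WZ$.

The expanded cone is thus homotopy equivalent to the cone of
\begin{equation}\label{eq:D}
D\colon\prod_{t\in\bH}A^\mu_t\to\prod_{t\in\bH}R\,b_t,\qquad D(a)=v_t(a)\,b_t+h_t(a)\,b_{t+r}\quad(a\in A^\mu_t).
\end{equation}
Transporting $\iota_L$ gives a map $\iota_\bA\colon A^\mu_t\to A^\mu_{-t}$, and we still have $\pi\iota_\mu\simeq\iota_\bA\pi$.

\begin{lem}\label{lem:basis}
The complex $A^\mu_t$ is a direct sum of one copy of $R$ and of two-step complexes $\d x=my$, with $m$ a monomial and all generators homogeneous.
\end{lem}

\begin{proof}
By \eqref{eq:M}, the values of $\frac12(\gr_w-\gr_z)$ on the given basis differ by at most one. Choose an arrow $x\to my$ whose monomial has least total degree. Let $m'$ weight another arrow leaving $x$ or entering $y$, and write $m'/m=\scU^a\scV^b$. Then $a+b\ge0$ and $|a-b|\le1$, so $a,b\ge0$.

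We may therefore replace $y$ by $\d x/m$, and add multiples of $x$ to the other generators so that no other arrow enters $y$. Since $\d^2=0$, no arrow enters $x$ or leaves $y$, and the pair splits off. Repeating this leaves a summand with zero differential. It has rank one, as we see by inverting $\scU\scV$.
\end{proof}

\begin{lem}\label{lem:iotaA}
The following hold.
\begin{enumerate}
\item $\iota_\mu^2\simeq\id$ and $\iota_\bA^2\simeq\id$.
\item $h_{-t}\,\iota_\bA$ is homotopic to the map $a\mapsto\overline{v_t(a)}$.
\item If $q$ is even, then on $A^\mu_0=A_0(K)\otimes_{\bF[U]}R$ the map $\iota_\bA$ is homotopic to $a\otimes f\mapsto\iota_K(a)\otimes\bar f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the bases of Lemma~\ref{lem:basis}. A chain map to $R$ vanishes on each generator $y$. So no two arrows are composable, either in $A^\mu_t$ or in $\Cone(D)$, and $\Phi\Psi=0$ on both. By \eqref{eq:square}, $\iota_\mu^2\simeq\id$. For $\iota_\bA$ there is one more factor $\id+\Phi_J\Psi_J$ in \eqref{eq:square}. But $\Phi_J=[\d,\frac{d}{dW}]$ is null-homotopic over $R$.

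(2) The map $\iota_L$ exchanges $W$ and $Z$, so it localizes to a homogeneous skew-linear homotopy equivalence $\bB_t\to\widetilde\bB_{-t}$. When both complexes are identified with $R$, this must be $f\mapsto\bar f$.

(3) The relevant summand of $\cCFL(H)$ is $\d\ve x=(WZ+\scU\scV)\ve y$. On it $\iota_H$ fixes $\ve x$ and $\ve y$, because it is a homogeneous homotopy equivalence. By Theorem~\ref{thm:tqft}(2),
\[
\iota_L\simeq(\id+\Phi_K\otimes\Psi_O)(\iota_K\otimes\iota_H).
\]
On this summand $\Psi_O\Phi_O=0$. Since $\Phi_J=\Phi_K\otimes\id+\id\otimes\Phi_O$, we get $\Phi_K\otimes\Psi_O=(\id\otimes\Psi_O)\Phi_J$, which is null-homotopic over $R$. Finally, $\iota_K\otimes\iota_H$ descends to the stated map on $A_0^\mu$.
\end{proof}

\subsection{Gradings and truncation}\label{sec:gradings}

For the rest of this section, assume $r>0$. Shift the bigradings of the $A^\mu_t$ and the $b_t$ so that the equivalence with $\cCFK(S^3_r(K),\mu)$ preserves them. In particular, $D$ has degree $(-1,-1)$. The map $\iota_\bA$ exchanges the shifted gradings, because $\iota_\mu$ does and no component of $\pi$ is null-homotopic, even after inverting $\scU\scV$.

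The shifts are explicit. Put $i=q(t+\frac12)$. Setting $\scV=1$ forgets $\mu$ and turns $A_t^\mu$ into $A_{\lfloor(i-1)/q\rfloor}(K)$. Setting $\scU=1$ gives $A_{\lfloor i/q\rfloor}(K)$. In both cases \eqref{eq:D} becomes the rational surgery cone of \cite{OSRational}, with its usual absolute grading. Define numbers $d_i$ by taking the correction terms $d(L(p,q),i)$ of $p/q$ surgery on the unknot for $0\le i<p$, and setting $d_{i+p}=d_i+2\lfloor i/q\rfloor$. Then
\begin{equation}\label{eq:grading}
(\gr_w,\gr_z)(b_t)=(d_{i-1}-1,\;d_i-1).
\end{equation}

Let $g$ be the genus of $K$. By \eqref{eq:M}, the maps $v_t$ and $h_{-t}$ are homotopy equivalences for $t>g-\frac12$. Fix $\kappa>\max(g,r)$. We may quotient by an acyclic subcomplex and keep only the $A^\mu_t$ with $|t|\le\kappa$ and the $b_t$ with $r-\kappa\le t\le\kappa$. From now on $D$ denotes this truncation. All complexes are now finitely generated and all maps are homogeneous, so completions are no longer needed.

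\subsection{Splitting the cone}

The maps in the next lemma are modeled on those used to build local equivalences in \cite[Section~8.2]{HHSZDual}. We use them to split the whole complex. For a related description of the Floer homology of surgeries, see \cite{Gainullin}.

\begin{lem}\label{lem:outward}
For $t>-r/2$ there is a bigrading-preserving $R$-linear chain map $F_t\colon A^\mu_t\to A^\mu_{t+r}$ with $v_{t+r}F_t\simeq h_t$.
\end{lem}

\begin{proof}
For $k\in\Z$, put
\[
m_k=\prod_{i\ge k}\frac{\omega(t-i)}{\zeta(t+r+i)} .
\]
The factors equal $1$ for large $i$. If $\zeta(t+r+i)\ne1$, then $t-i\ge2t+r+\frac12>\frac12$, so $\omega(t-i)=\scU\scV$. Hence $m_k\in R$.

Define an $R$-linear map between summands of $\cM$ by $\phi(e_{t-k})=m_ke_{t+r+k}$. From \eqref{eq:M} we get $\phi W=Z\phi$. Since $WZ=\scU\scV$ and $\cM$ is torsion-free over $R$, we also get $\phi Z=W\phi$. So $F_t=\iota_K\otimes\phi$ is a well-defined chain map $A^\mu_t\to A^\mu_{t+r}$.

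This map is homogeneous: $\iota_K$ has degree $(-2k,2k)$ in Alexander grading $k$, while the degree of $\phi$ on $e_{t-k}$ is a constant plus $(2k,-2k)$. As $m_k=1$ for large $k$, the map $\phi$ becomes an isomorphism when $W$ is inverted in its source and $Z$ in its target. Therefore $v_{t+r}F_t$ is given by inverting $W$ and composing with a homogeneous homotopy equivalence to $R$. This is the definition of $h_t$. The relation $v_{t+r}F_t\simeq h_t$ forces $F_t$ to have degree zero.
\end{proof}

Let $D'$ be the part of $D$ consisting of the $v_t$ with $t\ge r/2$ and the $h_t$ with $t\le-r/2$. Set $\bX=\Cone(D')$.

\begin{prop}\label{prop:split}
There is a homotopy equivalence $\cCFK(S^3_r(K),\mu)\simeq\bX$, preserving bigradings and cosets, for which the projection $\pi\colon\bX\to\bigoplus A^\mu_t$ satisfies $\pi\iota_\mu\simeq\iota_\bA\pi$.
\end{prop}

\begin{proof}
Let $F$ be the sum of the $F_t$ with $-r/2<t\le\kappa-r$, and let $G=\iota_\bA F\iota_\bA$. The components of $G$ are maps $G_t\colon A^\mu_t\to A^\mu_{t-r}$ with $t<r/2$. By Lemma~\ref{lem:iotaA}, they satisfy $h_{t-r}G_t\simeq v_t$. Hence
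\[
D\simeq D'\circ(\id+F+G).
\]
The map $F+G$ strictly increases $|t|$, so $\id+F+G$ is an automorphism. It therefore extends to an isomorphism $\Cone(D)\to\Cone(D')$. It commutes with $\iota_\bA$ up to homotopy, because $\iota_\bA^2\simeq\id$.
\end{proof}

\section{The involution on the small model}\label{sec:involution}

In this section we state the closed formula and prove it by showing that $\bX$ carries only one suitable involution, up to conjugation.

\subsection{The formula}

For a complex $N$ over $R$, let $\overline N$ be a copy of $N$ with the two variables and the two gradings exchanged. Let $\cS(N)$ be $N\oplus\overline N$ with the involution $x\leftrightarrow\bar x$. Put
\[
N_t=\Cone(v_t\colon A^\mu_t\to R\,b_t),
\]
which is acyclic for $t>g-\frac12$.

We have $r/2\in\bH$ exactly when $p$ and $q$ are both odd. In that case, let $\cD(N_{r/2})$ be the quotient of $\cS(N_{r/2})$ which identifies $b_{r/2}$ with $\bar b_{r/2}$. We have $0\in\bH$ exactly when $q$ is even. Define
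\[
\cZ_r=\begin{cases}
0&\text{if $p$ is even,}\\
\cD(N_{r/2})&\text{if $p$ and $q$ are odd,}\\
\big(A_0(K)\otimes_{\bF[U]}R,\ a\otimes f\mapsto\iota_K(a)\otimes\bar f\,\big)&\text{if $q$ is even.}
\end{cases}
\]

\begin{thm}\label{thm:formula}
If $r>0$, then with $t$ ranging over $\bH$ and gradings given by \eqref{eq:grading},
\begin{equation}\label{eq:formula}
(\cCFK(S^3_r(K),\mu),\iota_\mu)\simeq\cZ_r\oplus\bigoplus_{0<t<r/2}\cS(A^\mu_t)\oplus\bigoplus_{t>r/2}\cS(N_t).
\end{equation}
If $r<0$, the $\iota_K$-complex is the dual of the one for $-r$ surgery on the mirror of $K$. If $r=0$, then over $\bF[[\scU,\scV]]$ it is
\[
\bigoplus_{0<t<g}\cS\big(\Cone(v_t+h_t\colon A^\mu_t\to R)\big).
\]
\end{thm}

\subsection{Rigidity of the involution}

Assume $r>0$. For $t>0$, use $\iota_\bA$ to replace $A^\mu_{-t}$ by $\overline{A^\mu_t}$. By Lemma~\ref{lem:iotaA}, we may then take $\iota_\bA$ to be the swap away from $t=0$, and $h_{-t}$ to be the conjugate of $v_t$. With these choices, $\bX$ is the complex underlying the right side of \eqref{eq:formula}, with the acyclic summands $t>\kappa$ omitted.

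Let $\iota_0$ be the involution on the right side of \eqref{eq:formula}. It sends $b_u$ to $b_{r-u}$. By Lemma~\ref{lem:iotaA} and Proposition~\ref{prop:split}, both $\iota=\iota_0$ and $\iota=\iota_\mu$ are skew maps of $\bX$ which negate cosets and satisfy
\begin{equation}\label{eq:conditions}
\pi\iota\simeq\iota_\bA\pi,\qquad\iota^2\simeq\id .
\end{equation}

\begin{prop}\label{prop:rigid}
If $\iota$ is a skew chain map of $\bX$ which negates cosets and satisfies \eqref{eq:conditions}, then $(\bX,\iota)$ is homotopy equivalent to $(\bX,\iota_0)$.
\end{prop}

\begin{proof}
We work in the ring of homotopy classes of $R$-linear chain endomorphisms of $\bX$ which preserve bigradings and cosets. Let $\cI$ be the set of $\delta$ with $\pi\delta=0$. Write $\pi_t\colon\bX\to A^\mu_t$ for the projections, $j_u\colon Rb_u\to\bX$ for the inclusions, and $j=\sum j_u$. For $t$ and $u$ in the same coset, let
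\[
\cI_{t,u}=\{\,j_u\psi\pi_t\mid\psi\colon A^\mu_t\to Rb_u\text{ a bigrading-preserving chain map}\,\}\subseteq\cI .
\]

\emph{Step 1: the $\cI_{t,u}$ span $\cI$, and $\cI^2=0$.}
The maps $j$ and $\pi$ are two sides of an exact triangle. So each $\delta\in\cI$ equals $j\psi'$ for some $\psi'\colon\bX\to\bigoplus Rb_u$. Each $b_u$ is a target of some $v_t$ or $h_t$ in $D'$ whose source has no other target. Hence $b_u$ is a torsion class in $H_*(\bX)$, and $\psi'j=0$. It follows that $\psi'=\psi\pi$ and $\delta=j\psi\pi$. Since $\pi j=0$, we get $\cI^2=0$.

\emph{Step 2: the sum of the $\cI_{t,u}$ is direct.}
On each coset, reduce the relative grading $\gr_w$ modulo $2$. The maps $v_t$ and $h_t$ are nonzero on the summand $R\subseteq A^\mu_t$ of Lemma~\ref{lem:basis}. We may therefore declare all of these summands even and all $b_u$ odd.

Let $T_t\subseteq A^\mu_t$ be the sum of the two-step summands $\d x=my$ with $x$ odd. The map $D'$ vanishes on every $y$, because $Rb_u$ is torsion-free with zero differential. It vanishes on every odd $x$ by parity. So $T_t$ is a direct summand of the chain complex $\bX$. Let $\varepsilon_t$ be the corresponding idempotent.

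A bigrading-preserving chain map $\psi\colon A^\mu_t\to Rb_u$ vanishes on every $y$ and on every even generator, so it factors through the projection to $T_t$. Thus right multiplication by $\varepsilon_t$ fixes $\cI_{t,u}$ and kills $\cI_{t',u}$ for $t'\ne t$. The generators $b_u$ lie in distinct direct summands of $\bX$. Left multiplication by the projections to these summands separates the indices $u$ in the same way. Hence $\cI=\bigoplus\cI_{t,u}$.

\emph{Step 3: conjugating $\iota_0$ to $\iota$.}
Put $\delta^*=\iota_0\delta\iota_0$. This is an involution of $\cI$ which sends $\cI_{t,u}$ to $\cI_{-t,r-u}$. No index $(t,u)$ is fixed, because $0$ and $r/2$ do not both lie in $\bH$. By Step 2, every element with $\delta=\delta^*$ has the form $\eta+\eta^*$ with $\eta\in\cI$.

Now let $\delta=\iota\iota_0+\id$. By \eqref{eq:conditions}, $\delta\in\cI$ and $\iota=(\id+\delta)\iota_0$. Then
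\[
\id=\iota^2=(\id+\delta)(\id+\delta^*)=\id+\delta+\delta^*,
\]
so $\delta=\eta+\eta^*$. The map $\id+\eta$ is its own inverse, and
\[
(\id+\eta)\,\iota_0\,(\id+\eta)=(\id+\eta+\eta^*)\,\iota_0=\iota .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For $r>0$, apply Proposition~\ref{prop:rigid} to $\iota_\mu$.

Reversing the orientation of a knot replaces its involution by the inverse, up to homotopy equivalence. Since $\iota_\mu^2\simeq\id$, the orientation of $\mu$ is immaterial. Reversing the orientation of the ambient manifold dualizes the $\iota_K$-complex, up to this same choice \cite{HM,ZemSums}. This gives the case $r<0$.

For $r=0$, the cone of \eqref{eq:D} is the product of the complexes $\Cone(v_t+h_t)$ over $t\in\frac12+\Z$, one for each $\Spin^c$ structure. By Proposition~\ref{prop:expanded}, $\iota_\mu$ exchanges the factors $t$ and $-t$, which are distinct. Use it to identify the factor $-t$ with the conjugate of the factor $t$. Since $\iota_\mu^2\simeq\id$, it becomes the swap. For $t>g$, the map $v_t$ is a homotopy equivalence and $h_t$ has image in $(\scU,\scV)$, so the completed cone is acyclic.
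\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complexes $A^\mu_t$ and the maps $v_t,h_t$ are defined from $C$ and $r$ alone. In Theorem~\ref{thm:formula}, the map $\iota_K$ appears only in $\cZ_r$ for $q$ even. This proves (1) and (2). Part (3) is Lemma~\ref{lem:iotaA}(1).
\end{proof}

\section{Arbitrary patterns}\label{sec:patterns}

In this section we prove Theorem~\ref{thm:patterns}. All knots now use the variables $\scU,\scV$.

\subsection{Composition maps}

Let $\Sigma$ be a sphere or a torus with two marked points $w$ and $z$. An \emph{arced manifold} is a compact, connected, oriented 3-manifold $X$ with $\d X=\Sigma$, together with a properly embedded arc $\tau$ from $w$ to $z$. Two arced manifolds determine the closed manifold $Y(X,X')=-X\cup_\Sigma X'$ and the doubly based knot $-\tau\cup\tau'$ in it. Let $\cC(X,X')$ be its knot Floer complex.

Given $X_0,\dots,X_n$, let $\Delta$ be a $(2n+2)$-gon with alternate sides $s_0,\dots,s_n$. Form
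\[
\cW(X_0,\dots,X_n)=(\Sigma\times\Delta)\cup\bigcup_i(X_i\times s_i),\qquad S=(\{w,z\}\times\Delta)\cup\bigcup_i(\tau_i\times s_i).
\]
Divide $S$ along the arcs $\{\text{midpoint of }\tau_i\}\times s_i$. This is a decorated cobordism from $\bigsqcup_iY(X_{i-1},X_i)$ to $Y(X_0,X_n)$. For $n=1$ it is a product. For $n=0$ and $n=2$ it defines a cycle $1_X\in\cC(X,X)$ and a map
\[
m\colon\cC(X_0,X_1)\otimes_R\cC(X_1,X_2)\to\cC(X_0,X_2),
\]
once we say which $\Spin^c$ structures to sum over. We use two settings.

\begin{enumerate}
\item[(S)] $\Sigma$ is a sphere and all $X_i$ are rational homology balls. We sum over all $\Spin^c$ structures.
\item[(T)] $\Sigma$ is a torus, and $w,z$ are the ends of a short arc crossing the meridian once. The manifold $X_0$ is arbitrary. For $i\ge1$, $X_i$ is the exterior of $K_1$ or $K_2$, parametrized by its framing, and $\tau_i$ is a push-in of the short arc. We sum over the $\Spin^c$ structures which are torsion on $Y(X_i,X_{i+1})$ for all $i\ge1$.
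\end{enumerate}

In (T), the hypothesis on self-linking numbers says that the exteriors have the same rational longitude. So $b_1(Y(X_1,X_2))=1$, and $H^1(Y(X_1,X_2);\Q)\to H^1(X_1;\Q)$ is onto. The knot in $Y(X_1,X_2)$ is an unknot.

\begin{lem}\label{lem:composition}
In both settings the following hold.
\begin{enumerate}
\item On each $\Spin^c$ summand the sums are finite. Up to homotopy, $m$ is associative and has the $1_X$ as units.
\item The map $m$ has degree $(0,0)$ in \textup{(S)}. In \textup{(T)} it has degree $(-\frac12,-\frac12)$ on the summands where both gradings are defined.
\item For a cycle $a\in\cC(X_1,X_2)$, the map $\rho_{X_0}(a)=m(-\otimes a)$ satisfies
\[
\iota\circ\rho_{X_0}(a)\simeq\rho_{X_0}(\iota a)\circ\iota .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The manifold $\cW$ is homotopy equivalent to the union of its incoming ends, glued along $X_1,\dots,X_{n-1}$. By Mayer--Vietoris and the surjectivity just noted, $H^2(\cW;\Q)$ injects into the cohomology of the incoming ends. This gives finiteness. It also shows that a $\Spin^c$ structure which is torsion on all incoming ends is torsion on $\cW$.

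Gluing two of our cobordisms along an end corresponds to gluing their polygons. By the composition law, both triple products equal the sum of the maps of $\cW(X_0,X_1,X_2,X_3)$ over the allowed $\Spin^c$ structures. In the same way, multiplication by a unit is the map of a product cobordism.

(2) The cobordism $\cW(X_0,X_1,X_2)$ is obtained from a collar of its incoming ends by attaching $X_1\times s_1$. First attach the part lying over a ball around the midpoint of $\tau_1$. This factors $\cW$ as a connected sum cobordism with a hexagonal decoration, followed by a cobordism $\cW'$ whose surface is an annulus with two parallel dividing arcs. By the injectivity in (1), the rational intersection form vanishes. So both gradings shift by $-\chi(\cW')/2$. We have $\chi(\cW')=0$ in (S) and $\chi(\cW')=1$ in (T).

(3) Apply Lemma~\ref{lem:hexagonal} and Theorem~\ref{thm:tqft}(1) to the two factors. The allowed $\Spin^c$ structures are preserved by $\frs\mapsto\bar\frs+\PD[S]$. In (T) this holds because the knot in $Y(X_1,X_2)$ is null-homologous.
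\end{proof}

Let $B$ be the 3-ball with an unknotted arc.

\begin{lem}\label{lem:hom}
In setting \textup{(S)}, the map
\[
\rho_B\colon H_*\cC(X_1,X_2)\to H_*\Hom_R\big(\cC(B,X_1),\cC(B,X_2)\big)
\]
is a bigraded isomorphism. It takes the summand $\frs_1\#\frs_2$ to maps from the summand $\frs_1$ to the summand $\frs_2$.
\end{lem}

\begin{proof}
The cobordism $\cW(X_1,B,X_2)$ is a connected sum cobordism. By Lemma~\ref{lem:hexagonal}, the map
\begin{equation}\label{eq:sum}
m\colon\cC(X_1,B)\otimes\cC(B,X_2)\to\cC(X_1,X_2)
\end{equation}
is a homotopy equivalence. The complex $\cC(B,B)\simeq R$ is generated by $1_B$, so $m$ also gives a pairing $\langle\,,\rangle\colon\cC(B,X_1)\otimes\cC(X_1,B)\to R$.

Choose a cycle $\sum\phi_i\otimes y_i$ whose image under \eqref{eq:sum}, for $X_2=X_1$, is homologous to $1_{X_1}$. By Lemma~\ref{lem:composition}(1), the maps $x\mapsto\sum\langle x,\phi_i\rangle y_i$ and $\phi\mapsto\sum\langle y_i,\phi\rangle\phi_i$ are homotopic to the identity. So the pairing identifies $\cC(X_1,B)$ with the dual of $\cC(B,X_1)$, up to homotopy equivalence. By associativity, the composition of \eqref{eq:sum} with $\rho_B$ is $\phi\otimes y\mapsto\langle-,\phi\rangle y$, which is therefore a homotopy equivalence.

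The last claim holds because a $\Spin^c$ structure on $\cW(B,X_1,X_2)$ is the same as a pair of $\Spin^c$ structures on $X_1$ and $X_2$.
\end{proof}

\subsection{Lifting maps of knot complexes}

We return to setting (T), and let $X_i$ be the exterior of $K_i$. Let $V$ be the cobordism from the torus to the sphere given by a 3-dimensional 2-handle along the meridian, with vertical arcs through $w$ and $z$. Put $X_i^\circ=X_i\cup V$. Let $N$ be the arced solid torus with $-N=V\cup-B$. Then
\[
\cC(N,X_i)=\cC(B,X_i^\circ)=\cCFK(Y,K_i),
\]
and $\cC(X_1^\circ,X_2^\circ)$ is the complex of $J=-K_1\#K_2$ in $-Y\#Y$.

The manifold $\cW(N,X_1,X_2)$ is obtained from a collar of $Y(X_1,X_2)$ by attaching $N\times[-1,1]$ along a neighborhood of the splitting torus. Attach $V\times[-1,1]$ first. This is a 4-dimensional 2-handle along the meridian, and it turns $Y(X_1,X_2)$ into $Y(X_1^\circ,X_2^\circ)$. The unknot in $Y(X_1,X_2)$ is a meridian of the attaching circle, and the decorated surface is a product. So this is the cobordism defining $\Gamma$ in Section~\ref{sec:surgery}, for a Morse surgery on $J$. The self-linking number is zero, since $b_1(Y(X_1,X_2))=1$. The remaining piece, given by $B\times[-1,1]$, is $\cW(B,X_1^\circ,X_2^\circ)$. By the composition law,
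\begin{equation}\label{eq:factor}
\rho_N=\rho_B\circ\Gamma_* .
\end{equation}

Recall that $\CF^-$ of a closed 3-manifold has an absolute $\Z/2$-grading \cite{OSProperties}. It is preserved by conjugation. Connected sum and cobordism maps shift it by amounts depending only on Betti numbers and signatures. On $Y(X_1,X_2)$, we normalize it so that $\Gamma$ preserves parity. Define
\[
\cH(X_1,X_2)=\bigoplus_{\frs\text{ torsion}}\HF^-_{\mathrm{even}}(Y(X_1,X_2),\frs),
\]
viewed in the Alexander grading zero part of $H_*\cC(X_1,X_2)$.

These groups are preserved by $\iota$ and by $U$. The units are even, because by \eqref{eq:factor} their images under $\Gamma_*$ are non-torsion. The parity of $m$ is the same for all triples of exteriors, and $m(1\otimes1)=1$, so $m$ is even. With Lemma~\ref{lem:composition}, this shows that the groups $\cH$ contain the units and are closed under $m$.

\begin{prop}\label{prop:lift}
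The map $\rho_N$ is injective on $\cH(X_1,X_2)$. Its image contains every chain map $f\colon\cCFK(Y,K_1)\to\cCFK(Y,K_2)$ which has degree $(-2k,-2k)$ for some $k$, preserves $\Spin^c$ structures, and is a homotopy equivalence after inverting $\scU\scV$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:surgery} gives an exact sequence of relatively graded modules
\[
H_*(\bB_0)\longrightarrow\bigoplus_{\frs\text{ torsion}}\HF^-(Y(X_1,X_2),\frs)\xrightarrow{\ \Gamma_*\ }H_*(\bA_0)\xrightarrow{v_*+h_*}H_*(\bB_0),
\]
in which the first map reverses parity. The group $H_*(\bB_0)$ is a sum of $\Spin^c$ summands of $\HF^-(-Y\#Y)$. Since $Y$ is an L-space, each is a copy of $\bF[U]$ in even parity. So $\ker\Gamma_*$ is odd. Injectivity now follows from \eqref{eq:factor} and Lemma~\ref{lem:hom}.

By Lemma~\ref{lem:hom}, $f$ corresponds to a sum $\sum_\frs f_\frs$ over $\frs\in\Spin^c(Y)$. Here $f_\frs\in H_*(\bA_0)$ is a non-torsion, and hence even, class of degree $(-2k,-2k)$ in the summand $\frs\#\frs$. The class $\PD[J]$ restricts to $\PD[K_i]$ on $X_i^\circ$. Since $[K_1]=[K_2]$, translation by $\PD[J]$ permutes the structures $\frs\#\frs$.

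It follows that $v_*(\sum f_\frs)$ and $h_*(\sum f_\frs)$ are both equal to the sum, over all $\frs$, of the unique nonzero element of degree $-2k$ in $\HF^-(-Y\#Y,\frs\#\frs)$. By exactness, $\sum f_\frs$ lies in the image of $\Gamma_*$, and it has an even preimage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Isotope $P$ so that it meets $\d M$ in the short arc between $w$ and $z$. The rest of $P$ makes $X_0=-M$ into an arced manifold, and $\cC(X_0,X_i)$ is the knot Floer complex of $P(K_i)$.

For $f$ as in Proposition~\ref{prop:lift}, let $a_f\in\cH(X_1,X_2)$ be the unique class with $\rho_N(a_f)\simeq f$. Set
\[
P(f)=\rho_{X_0}(a_f).
\]
By uniqueness and Lemma~\ref{lem:composition}(1), we have $a_{f'f}=m(a_f\otimes a_{f'})$ and $a_{U^k\id}=U^k\cdot1$. Hence
\begin{equation}\label{eq:functor}
P(f'f)\simeq P(f')P(f),\qquad P(U^k\id)\simeq U^k\id .
\end{equation}
When the glued manifolds are rational homology spheres, $P(f)$ has the same degree as $f$, by Lemma~\ref{lem:composition}(2).

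Now let $f$ be a local map preserving $\Spin^c$ structures. By Lemma~\ref{lem:composition}(3) for $N$,
\[
\rho_N(\iota a_f)\simeq\iota f\iota^{-1}\simeq f .
\]
So $\iota a_f=a_f$, by injectivity. By Lemma~\ref{lem:composition}(3) for $X_0$, the map $P(f)$ commutes with the involutions up to homotopy.

Take a homotopy inverse of $f$ over $U^{-1}R$ and clear denominators. We obtain a map $f'$ in the opposite direction, of the kind in Proposition~\ref{prop:lift}, with $f'f\simeq U^k\id$ and $ff'\simeq U^k\id$ for some $k\ge0$. By \eqref{eq:functor}, the same relations hold for $P(f)$ and $P(f')$. So $P(f)$ is a local map. If $f$ is a homotopy equivalence we may take $k=0$, and then $P(f)$ is a homotopy equivalence.
\end{proof}

\section{An example}\label{sec:example}

In this section we use Theorem~\ref{thm:formula} to prove Theorem~\ref{thm:example}. Hanselman \cite[Example~2.6 and Remark~2.7]{Hanselman} exhibited a dual knot complex admitting two inequivalent flip maps, and observed that only one of them comes from a knot. Our example realizes an ambiguity of this kind by two knots.

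Let $K_1$ be the knot $5_2$, with the chirality for which $\tau=-1$. Let $K_2$ be the positively clasped, $(-2)$-twisted Whitehead double of the left-handed trefoil. Both have genus one. Over $\bF[W,Z]$, let $G$ be the complex
\[
\d x_+=Zy,\qquad\d x_-=Wy,\qquad(\gr_w,\gr_z)(y)=(1,1).
\]
Let $Q$ be obtained from $G$ by adding a generator $x_0$ with $\d x_0=Wx_++Zx_-$.

\begin{lem}\label{lem:complexes}
$\cCFK(S^3,K_1)\simeq G\oplus Q$ and $\cCFK(S^3,K_2)\simeq\bF[W,Z]\oplus Q\oplus Q$.
\end{lem}

\begin{proof}
The knot $K_1$ is alternating, with Alexander polynomial $2t-3+2t^{-1}$. Its complex is given by the classification of thin complexes \cite{Petkova}.

By \cite[Theorem~1.2]{Hedden} (compare \cite[Table~1]{BS} for the mirror), $\widehat{\HFK}(K_2)$ is the sum of spaces $V_1,V_0,V_{-1}$ of dimensions $2,4,2$ in bigradings $(2,0),(1,1),(0,2)$, and of one further generator $e$ in bigrading $(0,0)$. In a reduced model, the gradings force the $V_i$ to span a subcomplex with differential $W\d_W+Z\d_Z$, where $\d_W$ and $\d_Z$ have constant entries. They also force $\d e=WZy'$ for some $y'\in V_0$.

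Setting $(W,Z)$ equal to $(0,1)$ or $(1,0)$ must give homology of rank one. So both sequences
\[
V_1\xrightarrow{\d_Z}V_0\xrightarrow{\d_Z}V_{-1},\qquad V_{-1}\xrightarrow{\d_W}V_0\xrightarrow{\d_W}V_1
\]
are short exact. From $\d^2=0$ we get $\d_W\d_Z=0$ on $V_1$, so $\d_W$ and $\d_Z$ have the same kernel in $V_0$. A basis of a complement of this kernel generates two copies of $Q$. Finally, $y'$ is a cycle, so $y'=\d_Zx$ for some $x\in V_1$. The cycle $e+Wx$ spans the remaining summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\mu_i\subset S^3_1(K_i)$ be the dual knot. Since $g=1$, Theorem~\ref{thm:formula} says that its $\iota_K$-complex is $\cD(N_{1/2})$. This depends only on the pair $(A^\mu_{1/2},v_{1/2})$. In $A^\mu_{1/2}$, the differentials of $G$ and $Q$ become
\[
\d x_+=\scU y,\qquad\d x_-=\scU\scV y,\qquad\d x_0=\scV x_++x_- .
\]
Let $T$ be the complex $\d x_+=\scU y$, with $y$ in bigrading $(1,1)$. Then $G$ contributes $R\oplus T$, where $R$ is spanned by $\scV x_++x_-$ and $v_{1/2}$ is the projection to $R$. Each $Q$ contributes $T$ up to homotopy, with $v_{1/2}=0$. The summand $\bF[W,Z]$ contributes $R$, with $v_{1/2}=\id$.

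So for both knots the pair is $R\oplus T\oplus T$ with the projection to $R$. Hence
\[
(\cCFK(S^3_1(K_i),\mu_i),\iota_{\mu_i})\simeq R\oplus\cS(T\oplus T)\qquad(i=1,2),
\]
including absolute gradings. On the other hand, $-1$ surgery on $\mu_i$ is $S^3$, with dual knot $K_i$. By Lemma~\ref{lem:complexes}, $\tau(K_1)=-1$ and $\tau(K_2)=0$. So these dual knots are not locally equivalent.
\end{proof}

\section{Local models}\label{sec:local}

We finish by deducing the statements about local classes.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
(1) For $r=1/q$, no element of $\bH$ lies strictly between $0$ and $r/2$. Each $N_t$ is acyclic after inverting $\scU\scV$. So in \eqref{eq:formula}, the inclusion of $\cZ_r$ and the projection to it are local maps. The rank of $\cZ_r$ is $\ell$ for $q$ even and $2\ell+1$ for $q$ odd. For $r=-1/q$, take duals.

(2) Apply Theorem~\ref{thm:patterns} to local maps in both directions.

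(3) Take $M$ to be one of the two exteriors, and $P$ to be an unknot in a ball. For an unknot in a homology sphere, the Alexander grading zero part of the $\iota_K$-complex is the $\iota$-complex of the ambient manifold \cite{HM}. Local maps and homotopy equivalences restrict to this part. Now apply Theorem~\ref{thm:patterns} to each of the two knots in turn.
\end{proof}

\end{document}
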